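\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Time-crystalline order of infinite lifetime in an engineered spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete time crystal should oscillate at a multiple of the driving period forever, in the thermodynamic limit, and in spite of perturbations. The engineered XX chain of Sch\"afer, Uhrig, and Stolze reaches any multiple, but it is a finite single-particle system and has to be tuned. We study an interacting nearest-neighbor chain whose couplings grow as $j^\alpha$ with the position $j$ and carry small random errors. It is subjected to an \emph{arbitrary} bounded, finite-range, periodic perturbation with $m$ time derivatives. For $\alpha m>1$ we prove that, with probability close to one, all spins of the infinite chain stay locked to the prescribed period $nT$, for \emph{all times} and \emph{all initial states}. The condition $\alpha m>1$ is sharp. Binary perturbations are tolerated for $\alpha>1$, and harmonic ones for every $\alpha>0$. No assumption on level statistics is made.
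\end{abstract}
\maketitle

\section{Introduction}

Spontaneous oscillations \cite{Wil} are excluded in the equilibrium states of short-range systems \cite{WO}. A system driven with period $T$, however, may respond with period $nT$, $n\ge2$. Such a \emph{discrete time crystal} \cite{KLMS,EBN} is regarded as a phase of matter if the response persists forever in the thermodynamic limit and survives generic perturbations \cite{KKS}.

Sch\"afer, Uhrig, and Stolze \cite{SUS} showed that a driven XX chain with engineered couplings realizes any $n$, for any initial state of its single-particle sector. They also named three properties which their model lacks: a thermodynamic limit, interactions that cannot be mapped away, and a subharmonic response that is unchanged by perturbations up to a threshold. They left open whether any system has these properties.

Two mechanisms are usually invoked. Prethermalization can be controlled rigorously, but it guarantees only a finite lifetime \cite{ADHH,EBN2}. Many-body localization would give an infinite lifetime, but it enters Refs.~\onlinecite{KLMS,EBN,KKS} as a hypothesis. The following rigorous results on localization concern static chains. Imbrie's theorem \cite{Imb} and its recent versions \cite{DHH,Bor} assume limited level attraction. Without that assumption, localization has been proved with a probability exponentially small in the length \cite{DGHP}, and for a chain with heavy-tailed weak links \cite{Bor}. Field gradients \cite{KEK,Liu} and couplings that grow along the chain \cite{YSB,SR} have been proposed as substitutes for disorder in time crystals, mainly on the basis of numerical work. None of these works proves an infinite lifetime for a perturbed, interacting, driven chain.

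Here we give such a proof for a chain with growing couplings. It keeps the free choice of $n$ and of the initial state, and it has the three properties listed above, with stability understood in a probabilistic sense. We also determine the exact growth exponent that is needed. For smooth driving, the largest coupling in a chain of length $N$ may be of order $N^\alpha$ with $\alpha$ arbitrarily small. In Ref.~\onlinecite{SUS} it is of order $N$.

Several ingredients are borrowed. A rotating easy axis appears in Ref.~\onlinecite{CMA}. Adiabatic transformations followed by a Kolmogorov--Arnold--Moser (KAM) iteration are the method of Howland \cite{How} and of Duclos and \v S\v tov\'{\i}\v cek \cite{DS}. Their theorems require growing spectral gaps, whereas our many-body level spacings shrink exponentially. Spatial weights in KAM theory go back to Refs.~\onlinecite{FSW,Pos}, and fractional powers of amplitudes to Ref.~\onlinecite{AM}. Our expansion of energy denominators follows the gap diagrams of Ref.~\onlinecite{DGHP}. The new technical step is an estimate on nested cubes of couplings, which replaces the probabilistic analysis of entire diagrams in Refs.~\onlinecite{Imb,DGHP}.

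Sec.~\ref{s:tt} formulates time translation symmetry breaking in a way suited to infinite systems. Sec.~\ref{s:chain} introduces the chain, states the main result, shows that it is sharp, and treats finite chains and heating. Sec.~\ref{s:end} discusses its limits. The appendices contain the proof of the main result.

\section{Time translation symmetry breaking}\label{s:tt}

Consider spins with $n$ states $|\sigma\rangle$, $\sigma\in\mathbb Z_n$, and let
\begin{equation}
Z|\sigma\rangle=\zeta^\sigma|\sigma\rangle,\qquad X|\sigma\rangle=|\sigma+1\rangle,\qquad \zeta=e^{2\pi i/n}.
\end{equation}
An exact revival of the whole state is too much to ask of a perturbed many-body system. We ask instead for dressed spins $\cZ_j$ whose Heisenberg evolution obeys
\begin{equation}\label{eig}
\cZ_j(T)=\zeta\cZ_j,\qquad \|\cZ_j-Z_j\|\le\epsilon_j\ll1 .
\end{equation}
Time evolution preserves the operator norm, so \eqref{eig} gives
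\begin{equation}\label{lock}
\|Z_j(pT)-\zeta^pZ_j\|\le2\epsilon_j\qquad\text{for all }p\in\mathbb Z .
\end{equation}
This bound holds for every initial state, and the error does not accumulate.

The usual diagnostics follow. In any basis state, $\langle Z_i(pT)Z_j^\dagger\rangle$ is within $2\epsilon_i$ of $\zeta^{p+\sigma_i-\sigma_j}$ at all distances and times, which is long-range order in space and time. At infinite temperature, $Z_j$ is within $\epsilon_j$ of an eigenvector of the one-period map in the normalized Hilbert--Schmidt norm. Its autocorrelation therefore has a $\delta$ peak of weight at least $1-\epsilon_j^2$ exactly at the subharmonic frequency.

\section{Driven spin chain}\label{s:chain}

\subsection{Dynamics of the unperturbed system}

The sites are $j=L,L+1,\dots$, where the offset $L$ sets the size of the weakest couplings. Let $B_j$ be the diagonal operator with eigenvalue $(\sigma_{j+1}-\sigma_j)\bmod n\in\{0,\dots,n-1\}$, and let
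\begin{equation}\label{H0}
H_0=\sum_{j\ge L}J_jB_j,\qquad J_j=j^\alpha e^{\{\sqrt2\,j\}}+\xi_j .
\end{equation}
Here $\alpha>0$, and $\{\cdot\}$ is the fractional part. The manufacturing errors $\xi_j$ are independent and uniform on $[0,\kappa]$, where $\kappa>0$ may be arbitrarily small.

The factor $e^{\{\sqrt2 j\}}$ makes every local rearrangement costly. For each $r$ there is $c_r>0$ such that, for large $j$,
\begin{equation}\label{gap}
\Big|\sum_{i=0}^{r}k_iJ_{j+i}\Big|\ge c_rj^\alpha
\end{equation}
whenever the integers $|k_i|<n$ are not all zero. Indeed, the sum equals $j^\alpha[e^{\{\sqrt2j\}}\sum_ik_ie^{\sqrt2i-m_i}+o(1)]$, where the integers $m_i$ take finitely many values. The exponentials of distinct algebraic numbers are linearly independent over the rationals \cite{Bak}, so none of these finitely many sums vanishes.

The drive rotates the basis in which the spins interact. Choose a Hermitian $K$ with $e^{-iTK}=X$, and put $R(t)=\bigotimes_je^{-itK_j}$. The Hamiltonian is
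\begin{equation}\label{H}
H(t)=R(t)H_0R(t)^\dagger+\sum_jK_j+V(t),
\end{equation}
where $V$ is a $T$-periodic perturbation. The global shift $\cX=R(T)$ commutes with $H_0$, so $H(t)$ has period $T=2\pi/\omega$. For $n=2$ it is, up to a constant, the spin-1/2 chain
\begin{equation}
H(t)=-\frac12\sum_jJ_j\,(\vec e\cdot\vec\sigma_j)(\vec e\cdot\vec\sigma_{j+1})-\frac\omega4\sum_j\sigma^x_j+V(t),\qquad
\vec e=\Big(0,\sin\frac{\omega t}2,\cos\frac{\omega t}2\Big).
\end{equation}
The Ising axis makes half a turn per period. This restores the Hamiltonian but reverses the spins.

In the rotating frame the Hamiltonian is $H_0+\tilde V(t)$, with $\tilde V=R^\dagger VR$ of period $T_S=nT$. For $V=0$ all $Z_j$ are conserved in that frame, and \eqref{eig} holds with $\cZ_j=Z_j$.

\subsection{Binary and smooth perturbations}

We say that $V=\sum_jV_j(t)$ is of class $(r,m,v)$, with an integer $m\ge1$, if the following holds. Each $V_j$ is Hermitian, $T$-periodic, independent of $\xi$, and acts on the sites $j,\dots,j+r-1$. Moreover $\|V_j(t)\|\le v$, and $\partial_t^{m-1}V_j$ has total variation at most $v$ per period. No symmetry is imposed. Thus $V$ may contain exchange terms, symmetry-breaking fields and errors in the rotating field $K$. It may even cancel that field.

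The couplings \eqref{H0} do not depend on the length of the chain, and the dynamics has a thermodynamic limit (Appendix~\ref{a:lim}). For a finite interval of sites $I$ we write $\Pi_I=\prod_{x\in I}x$.

\begin{theorem}\label{t:main}
Fix $n,T,\kappa,r,m,v$, and let $\alpha m>1$. There are $\eta>0$ and $L_0$ such that, for every $L\ge L_0$ and every $V$ of class $(r,m,v)$, the following holds with probability at least $1-L^{-\eta}$. For every site $j$ of the infinite chain there is an operator
\begin{equation}\label{dressed}
\cZ_j=Z_j+\sum_{I\ni j}z_{j,I},\qquad \|z_{j,I}\|\le\Pi_I^{-\eta},
\end{equation}
with $z_{j,I}$ acting on the interval $I$, such that $\cZ_j(T)=\zeta\cZ_j$. In particular,
\begin{equation}\label{main}
\sup_{p\in\mathbb Z}\|Z_j(pT)-\zeta^pZ_j\|\le4j^{-\eta}\qquad\text{for all }j\ge L .
\end{equation}
\end{theorem}

Equation \eqref{main} follows from \eqref{lock}, because $\sum_{I\ni j}\Pi_I^{-\eta}\le2j^{-\eta}$ for large $L$. The threshold $v$ may be as large as desired, at the price of a larger $L_0$. A binary perturbation, which switches between two operators, has $m=1$ and is covered for $\alpha>1$. A harmonic perturbation has derivatives of all orders and is covered for every $\alpha>0$.

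The proof diagonalizes $H_0+\tilde V$ in three stages. First, $m$ adiabatic transformations each trade a time derivative for a factor close to $j^{-\alpha}$. The off-diagonal part is then summable over $j$, which is where $\alpha m>1$ enters. Second, finitely many further transformations make it smaller than any prescribed power of $j$. Third, a KAM iteration removes it entirely.

The difficulty lies in the third stage. An interval of $\ell$ sites has exponentially many transitions, and some denominators are as small as $e^{-C\ell}$. Worst-case estimates therefore reduce the spatial decay rate by a constant at every length scale. Site $j$ has to pass through about $\ln j$ scales, but its decay rate is only $b\ln j$, with $b$ small. We reduce the loss per scale to an arbitrarily small constant. To do so we sum a small power of the matrix elements, each maximized over a cube of errors $\xi$. When the cube is subdivided, only an exponentially small part of this sum is close to resonance on a typical subcube.

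\subsection{Resonances at slow growth}

The condition in Theorem~\ref{t:main} cannot be weakened.

\begin{theorem}\label{t:sharp}
Let $\alpha m\le1$ and $\kappa\ge\omega$. For every $L$ and $v>0$ there is a $V$ of class $(3,m,v)$ such that, almost surely, the initial state $|00\dots\rangle$ gives
\begin{equation}
\sup_p|\langle Z_j(pT)\rangle-\zeta^p|\ge\tfrac35|1-\zeta|
\end{equation}
for infinitely many $j$.
\end{theorem}

To prove this, let $\mathcal P_j$ project on $\sigma_{j-1}=\sigma_j=\sigma_{j+1}$ and take
\begin{equation}\label{counter}
\tilde V(t)=\sum_{j>L,\ j\text{ even}}g_j\big(e^{-iq_j\omega t}X_j\mathcal P_j+\text{h.c.}\big),\qquad g_j=\epsilon q_j^{-m},
\end{equation}
with positive integers $q_j$. This commutes with $\cX$. Hence $V=R\tilde VR^\dagger$ is $T$-periodic, and it is of class $(3,m,v)$ for small $\epsilon$.

In the rotating frame the odd spins remain in the state $0$. Each driven even spin is an independent two-level system with splitting $E_j=J_{j-1}+(n-1)J_j$. With the detuning $d_j=E_j-q_j\omega$, its probability of being in the state $1$ is given by Rabi's formula,
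\begin{equation}
\frac{g_j^2}{g_j^2+d_j^2/4}\,\sin^2\Big(t\sqrt{g_j^2+d_j^2/4}\Big).
\end{equation}
If $|d_j|\le g_j$ and $j$ is large, this is at least $3/5$ at some multiple of $T$.

Choose $q_j$ so that $q_j\omega-E_j|_{\xi=0}$ lies in $[\kappa/2,3\kappa/2)$. The density of $\xi_{j-1}+(n-1)\xi_j$ is bounded below on $[\kappa/4,7\kappa/4]$. The events $|d_j|\le g_j$ are thus independent, with probabilities at least $cj^{-\alpha m}$. For $\alpha m\le1$ the Borel--Cantelli lemma shows that infinitely many of them occur. This proves Theorem~\ref{t:sharp}.

For $\alpha m>1$ each of these events still has positive probability. The exceptional set in Theorem~\ref{t:main} therefore cannot be dispensed with in general.

\subsection{Finite chains and heating}

Suppose that the conclusion of Theorem~\ref{t:main} holds, and cut the chain at any site $N=j+d$, with an open boundary. Drop the terms of \eqref{dressed} that extend beyond $j+d/2$. Their total norm is at most $Ce^{-cd\ln d}$. By the Lieb--Robinson bound \eqref{LR}, the rest satisfies the eigenvalue equation of the finite chain up to an error of the same form. Iteration gives
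\begin{equation}
\|Z_j(pT)-\zeta^pZ_j\|\le4j^{-\eta}+C|p|e^{-cd\ln d}.
\end{equation}
The lifetime in a finite chain thus grows faster than exponentially with the distance from the cut.

The infinite chain does not heat up. The operator $B_j$ is a polynomial in $Z_j^\dagger Z_{j+1}$, so \eqref{main} gives $\|B_j(pT)-B_j\|\le Cj^{-\eta}$ for all $p$. Every bond keeps its initial occupation to this accuracy forever.

\section{Concluding remarks}\label{s:end}

An engineered nearest-neighbor chain can display time-crystalline order of any period, for all initial states and all times, in the thermodynamic limit and under general local perturbations. The boundary $\alpha m=1$ relates the growth of the couplings to the smoothness of the perturbation.

The result has limits. The couplings are unbounded, and the existence of such order in the usual disordered chains with bounded couplings is not decided here. The exceptional set of errors depends on the perturbation. Instantaneous kicks and infinite-range perturbations are not covered, and neither is a misalignment of the bonds that produces terms proportional to $J_j$. Theorem~\ref{t:sharp} concerns the locking of all spins under the whole class of perturbations, and it does not exclude that most spins stay locked for $\alpha m\le1$. Finally, the constants $\eta$ and $L_0$ have not been optimized and are far from experimental values.

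\appendix

\section{Preparatory transformations}\label{a:prep}

\subsection{Conventions}

In Appendices~\ref{a:prep} and \ref{a:kam} we work in the rotating frame on the finite chain $L\le j\le N$. Operators have period $T_S$, and $\|f\|_{(q)}=\sum_{i\le q}\int_0^{T_S}\|\partial_t^if\|\,dt$. We omit the $\tilde V_j$ that touch site $N$, and we assume that the others are smooth with $\|\tilde V_j\|_{(m)}\le C$. Appendix~\ref{a:lim} removes both restrictions. Constants do not depend on $L$, $N$, $\xi$ or the choice of $V$ in its class. The offset $L$ is chosen last and is large.

All operators are written as sums $G=\sum_IG_I$ over intervals. The term $G_I$ acts on $I$, depends only on the $\xi_x$ with $x\in I$, and commutes with $Z_N$. The commutator of two overlapping terms is assigned to the union of their intervals. We write $a=\min I$. An off-diagonal matrix element is called a transition. If $x$ is the rightmost spin that it changes, then $x<N$, and $B_x$ changes by a nonzero integer.

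For anti-Hermitian $A(t)$, the change of basis $e^{A}$ turns a Hamiltonian $D+G$ into
\begin{equation}\label{trans}
D+G+Y+\sum_{p\ge1}(-\ad A)^p\Big(\frac G{p!}+\frac Y{(p+1)!}\Big),\qquad Y=[D,A]-i\dot A .
\end{equation}

Given a norm $\|\cdot\|_*$ for functions of time and a number $\theta\ge0$, let
\begin{equation}\label{norm}
|f|=\sup_\xi\Big(\|f\|_*+\sum_xx^{-\theta}\|\partial_{\xi_x}f\|_*\Big).
\end{equation}
We use either $\|\cdot\|_{(q)}$ for generators $A$ and $\|\cdot\|_{(q-1)}$ for Hamiltonians, with $q\ge1$, or the supremum norm for generators and $\|\cdot\|_{(0)}$ for Hamiltonians. In both cases $|AG|,|GA|\le C|A||G|$, with $C=1$ in the second case. We say that $G\in\cC(\lambda,b)$, with exponent $\lambda$ and rate $b$, if $|G_I|\le Ca^{-\lambda}\Pi_I^{-b}$ for all $I$.

The following is a weighted form of a standard commutator estimate \cite{ADHH}.

\begin{lemma}\label{l:lie}
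Let $A\in\cC(\beta,b)$ with $\beta>0$, let $G\in\cC(\lambda,b)$, and let $|c_p|\le1/p!$. If $0<b'<b$ and $L$ is large, then $\sum_{p\ge1}c_p(\ad A)^pG\in\cC(\lambda+\beta,b')$.
\end{lemma}

\emph{Proof.} Consider a nested commutator of terms on $I_0,\dots,I_p$, with union $I$ and total length $S=\sum_i|I_i|$. It is bounded by
\[
C^{p+1}S^{|\lambda|}\,a^{-\lambda-\beta}L^{-(p-1)\beta}\,\Pi_I^{-b'}L^{-(b-b')S}.
\]
For given lengths there are at most $S^{p+1}$ placements in $I$, and $S^{p+1+|\lambda|}\le C^{p+1}p!\,e^S$. The sum of $(eL^{-(b-b')})^S$ over the lengths is at most one for large $L$. The coefficient $c_p$ cancels $p!$, and a geometric series in $CL^{-\beta}$ remains. $\square$

Since $\Pi_I\ge a^{|I|}$, the terms of $G\in\cC(\lambda,b)$ with $|I|>r'$ belong to $\cC(\lambda+r'(b-b'),b')$. Sufficiently long terms thus gain any desired exponent for an arbitrarily small loss of rate. In each of the two stages below we choose the finitely many losses so that the rate is at most halved, and we display only the exponents.

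\subsection{Adiabatic stage}

Take $\theta=0$ and an initial rate $b_1$. Put $\lambda_q=q\alpha-[q(r+2)+r]b_1$, with $b_1$ so small that $\lambda_1\ge\alpha/2$ and $\lambda_m>1$. This is possible because $\alpha m>1$. Let $V^{\rm d}$ be the diagonal part of $\tilde V$. We claim that after $q\le m$ steps the Hamiltonian is
\begin{equation}
H_0+V^{\rm d}+F+W,\qquad F\in\cC(\alpha/2)\text{ diagonal},\quad W\in\cC(\lambda_q),
\end{equation}
in the norm $\|\cdot\|_{(m-q)}$. For $q=0$ this holds with $F=0$ and $W=\tilde V-V^{\rm d}$.

To perform a step, move the diagonal part of $W$ into $F$. Split $W=W^{\rm s}+W^{\rm l}$, where $W^{\rm s}$ has bounded range and the long terms $W^{\rm l}$ are already in $\cC(\lambda_{q+1})$. Define $A$ by dividing each transition of $-W^{\rm s}$ by the corresponding change of $H_0$. This enlarges the intervals by one site on each side. By \eqref{gap}, $A\in\cC(\lambda_q+\alpha-2b_1)$, and this exponent is positive.

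In \eqref{trans}, with $D=H_0$, we have $Y=-W^{\rm s}-i\dot A$. Both $G$ and $Y$ belong to $\cC(-rb_1)$. By Lemma~\ref{l:lie}, the commutators, like $W^{\rm l}$ and $\dot A$, are in $\cC(\lambda_{q+1})$ in the norm $\|\cdot\|_{(m-q-1)}$. This proves the claim.

After $m$ steps, let $D_0$ consist of $H_0$, $V^{\rm d}$ and the terms of $F$ of length at most $r_0$. We choose $r_0\ge\max(r,2)$ so large that the remaining terms, again called $F$, are in $\cC(\lambda_m)$ with rate $b_1/4$.

\subsection{Small denominators}

Let $D(t)$ be diagonal. For a transition with amplitude $w(t)$, let $\Delta(t)$ be the change of $D(t)$, and let $\Theta=\int_0^{T_S}\Delta\,dt$. Fix a smooth function $\chi$ that vanishes on $[0,1/2]$ and equals one on $[1,\infty)$. For $0<\gamma\le1$ define
\begin{equation}\label{solver}
[\Gamma_\gamma(\Delta)w](t)=-i\,\frac{\chi(|1-e^{-i\Theta}|/\gamma)}{1-e^{-i\Theta}}\int_{t-T_S}^te^{-i\int_{t'}^t\Delta}\,w(t')\,dt' .
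\end{equation}
If $|1-e^{-i\Theta}|\ge\gamma$, we call the cutoff inactive. Then $f=\Gamma_\gamma(\Delta)w$ is the periodic solution of $\Delta f-i\dot f=-w$. Applied to the transitions of a Hermitian $W^{\rm s}$, \eqref{solver} always gives an anti-Hermitian $A$. It gives $Y=-W^{\rm s}$ when all cutoffs are inactive.

The operator $\Gamma_\gamma(\Delta)$ maps integrable to bounded functions. Its $q$th derivative with respect to the real integrable function $\Delta$ has norm at most $C\gamma^{-1-q}$, for $0\le q\le3$.

For $D=D_0$ and a transition on $I$ with rightmost changed spin $x$,
\begin{equation}\label{transv}
T_S/2\le|\partial_{\xi_x}\Theta|\le C,\qquad\sum_y\|\partial_{\xi_y}\Delta\|_{(0)}\le C|I| .
\end{equation}
Indeed, $H_0$ contributes a nonzero integer multiple of $T_S$ to $\partial_{\xi_x}\Theta$, and the other $\xi$-dependent terms are in $\cC(\alpha/2)$. Whenever \eqref{transv} holds on a cube of errors of side $h\le\kappa$, integration over $\xi_x$ gives
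\begin{equation}\label{prob}
\operatorname{Prob}\big(|1-e^{-i\Theta}|\le u\ \big|\ \text{cube}\big)\le Cu/h .
\end{equation}

From now on we define every step by \eqref{trans} with $Y$ replaced by $-W^{\rm s}$. The recursion then makes sense whether or not cutoffs are active. It is a true change of basis at those $\xi$ where none is active.

\subsection{Finite-order stage}

Fix $1<\theta<\lambda_m$ in \eqref{norm}, and put $\beta=(\lambda_m-\theta)/2$. Lower the rate to a value $b_2$ with $2r_0b_2\le\min(\beta,1)$. Suppose that the Hamiltonian is $D_0+F+W$, with diagonal $F\in\cC(\lambda_m)$ and with $W\in\cC(\lambda)$, $\lambda\ge\lambda_m$.

Move the diagonal part of $W$ into $F$, and split off long terms $W^{\rm l}\in\cC(\lambda+\beta)$. Apply \eqref{solver} to the remaining part $W^{\rm s}$, with $D=D_0$ and $\gamma=a^{-\theta}$. This costs a factor $a^\theta$. A $\xi$ derivative costs another one, which the weight $x^{-\theta}$ in \eqref{norm} compensates. The intervals grow by $r_0$ sites on each side, which costs $Ca^{2r_0b_2}$. Hence $A\in\cC(\lambda-\lambda_m+\beta)$. By Lemma~\ref{l:lie}, the new $W$ is in $\cC(\lambda+\beta)$.

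Each step involves a bounded number of phases $\Theta$ for each $a$. By \eqref{prob}, finitely many steps meet an active cutoff with probability at most $C\sum_{a\ge L}a^{-\theta}\le CL^{1-\theta}$.

Put $b=b_2/16$. Given any $P$, we iterate until $\lambda\ge P+\theta$ and then return to the norm \eqref{norm} with $\theta=0$. This costs at most $(a|I|)^\theta$. For large $L$, constants and powers of $|I|$ are absorbed by lowering the rate from $8b$ to $4b$. We obtain $D_0+F+W$ with
\begin{equation}\label{prepared}
|F_I|\le\Pi_I^{-4b},\qquad|W_I|\le a^{-P}\Pi_I^{-4b}.
\end{equation}
It is essential that $b$, $r_0$ and $D_0$ do not depend on $P$.

\section{Iteration on nested cubes}\label{a:kam}

\subsection{Norms and induction hypothesis}

We choose, in this order,
\begin{equation}
C_1=5\ln n+3,\qquad\delta=\frac b{160},\qquad s=\frac\delta{48C_1},\qquad\ell_0\ge\frac{240}b\text{ large},\qquad P=b\ell_0+\frac2s,
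\end{equation}
and finally $L$. The length scales are $\ell_k=(3/2)^k\ell_0$.

Let $\Omega_0$ be the cube of all errors, of side $h_0=\kappa$. Subdivide it successively into congruent cubes whose sides $h_{k+1}$ are dyadic fractions of $\kappa$ with
\begin{equation}
\tfrac12e^{-4\delta\ell_k}<h_{k+1}\le e^{-4\delta\ell_k}.
\end{equation}
Let $\Omega_k$ be the cube of generation $k$ that contains the actual $\xi$.

For a single matrix element we use \eqref{norm} with $\theta=0$ and with the supremum restricted to the current cube. Generators carry the supremum norm in time and Hamiltonians carry $\|\cdot\|_{(0)}$. Put
\begin{equation}
[G_I]=\sum_{\sigma',\sigma\in\mathbb Z_n^I}|G_I(\sigma',\sigma)|^s .
\end{equation}
Since $s<1$, this is subadditive, and $[G_I]^{1/s}$ bounds the operator norm. Also $[A_IG_{I'}]\le[A_I][G_{I'}]$, because each pair of matrix elements occurs at most once in the product.

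The site weights are $\nu_0(x)=2b\ln x$ and
\begin{equation}
\nu_{k+1}(x)=\nu_k(x)-32\Big(\frac{\ln x}{\ell_k}+\delta\,\mathbf 1_{x\ge\ell_k/4}\Big).
\end{equation}
At most $\frac52\ln x$ scales satisfy $\ell_k\le4x$. The total loss is therefore at most $(96/\ell_0+80\delta)\ln x$, and $\nu_k(x)\ge b\ln x$ for all $k$. Define
\begin{equation}
\Phi_k(I,\ell)=\sum_{x\in I}\nu_k(x)+b\max(|I|,\ell)\ln a,\qquad\Phi'(I)=\Phi_{k+1}(I,\tfrac34\ell_k).
\end{equation}
These weights have two properties. If two or more intervals $I_i$ have the interval $I$ as their union, then
\begin{equation}\label{sub}
\Phi_{k+1}(I,\ell_{k+1})\le\sum_i\Phi'(I_i).
\end{equation}
Furthermore, for every $I$,
\begin{equation}\label{gain}
\Phi_k(I,\ell_k)-\Phi'(I)\ge15\ln a+13\delta\ell_k .
\end{equation}
For $|I|\le7\ell_k/8$ the left side is at least $b\ell_k\ln a/8$, which suffices. Otherwise $I$ contains at least $5\ell_k/8$ sites $x\ge\ell_k/4$, and the site weights alone supply $28\ln a+20\delta\ell_k$.

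Let $\varepsilon_k=2^{-k-5}$. The induction hypothesis is that after $k$ steps the Hamiltonian $D_0+F+W$ satisfies, on $\Omega_k$,
\begin{equation}\label{hyp}
\sum_Ie^{s\Phi_k(I,\ell_k)}[W_I]\le\varepsilon_k,\qquad
\sup_y\sum_{I\ni y}e^{s\Phi_k(I,0)}[F_I]\le\frac12+\sum_{i<k}\varepsilon_i .
\end{equation}
This is a property of the cube $\Omega_k$ alone. For $k=0$ it follows from \eqref{prepared}. The summands are bounded by $a^{-2}(n^2L^{-bs})^{|I|}$ and $(nL^{-bs})^{|I|}$, respectively.

To begin step $k$, move the diagonal part of $W$ into $F$. The second sum in \eqref{hyp} grows by at most $\varepsilon_k$ and stays below one. The terms of $F$ that contain a given site then have total norm at most $L^{-b}$. Hence \eqref{transv} and \eqref{prob} hold on $\Omega_k$ for $D_0$ plus any selection of terms of $F$.

Let $W^{\rm s}$ consist of the terms with $|I|<\ell_{k+1}$. We define $A$ by \eqref{solver}, with $D=D_0+F$ and the cutoff
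\begin{equation}
\gamma_k(a)=a^{-2}e^{-C_1\ell_k}.
\end{equation}

\subsection{Locality of the generator}

The denominators depend on distant spins, so $A$ has to be decomposed into local terms. Fix a transition $w$ of $W_I$. Let $I^+=[x_0,y_0]$ be $I$ enlarged by $r_0$ sites on each side, within the chain. For $M=[x,y]\supseteq I^+$, let $\Delta_{x,y}$ be the change of $D_0+\sum_{I'\subseteq M}F_{I'}$ in the transition. It depends on the spectator spins in $M\setminus I$.

Define $\nabla_xf(x)=f(x)-f(x+1)$ for $x<x_0$, and $\nabla_xf(x_0)=f(x_0)$. Similarly, $\nabla_yf(y)=f(y)-f(y-1)$ for $y>y_0$, and $\nabla_yf(y_0)=f(y_0)$. Let $A^\gamma_{I,M}$ be the operator on $M$ with matrix elements
\begin{equation}\label{tele}
\nabla_x\nabla_y\,\Gamma_\gamma(\Delta_{x,y})\,w .
\end{equation}
The sum over $M$ telescopes. Thus $A=\sum_{I,M}A^{\gamma_k(a)}_{I,M}$.

\begin{lemma}\label{l:tail}
For $\gamma\le1$ and $|I|<\ell_{k+1}$, with all norms taken on $\Omega_k$,
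\begin{equation}\label{tail}
\sum_Me^{s\Phi'(M)}[A^\gamma_{I,M}]\le\big(a^6e^{\delta\ell_k}\gamma^{-4}\big)^se^{s\Phi'(I)}[W_I].
\end{equation}
\end{lemma}

\emph{Proof.} Suppose that $x<x_0$ and $y>y_0$. The four arguments in \eqref{tele} are $E$, $E+u$, $E+u'$ and $E+u+u'+u''$. Here $u$ is due to the terms $F_{I'}$ that meet $I$ and contain $x$ but not $y$. Likewise $u'$ is due to those that contain $y$ but not $x$, and $u''$ is due to $F_M$. All three have norm at most $2$. The derivative bounds on $\Gamma_\gamma$ and \eqref{transv} bound the matrix element, including its $\xi$ derivatives, by
\[
C\ell_k\gamma^{-4}\big(|u||u'|+|u''|\big)|w| .
\]
If $M$ extends beyond $I^+$ on one side only, the bracket is replaced by $|u|$ or $|u'|$. For $M=I^+$ it is replaced by $1$.

Take the $s$th power and expand $u,u',u''$ into their terms. The intervals $I'$ that appear in a product, together with $I^+$, cover $M$. The sum over spectator spins is therefore bounded by $n^{2r_0}$ times the product of the $[F_{I'}]$, up to a numerical factor. Also $\Phi'(M)\le\Phi'(I^+)+\sum\Phi_k(I',0)$. By \eqref{hyp}, the weighted sum over each of the at most two intervals $I'$ meeting $I$ is at most $|I|$.

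Finally, $br_0\le1$ gives $\Phi'(I^+)\le\Phi'(I)+6\ln(a\ell_k)$. The resulting factor is $C\ell_k^2(Ca^6\ell_k^7\gamma^{-4})^s$. This implies \eqref{tail} if $\ell_0$ is large. $\square$

\subsection{Nearly resonant transitions}

With $\gamma=\gamma_k(a)$, the loss in \eqref{tail} exceeds the gain \eqref{gain}. We therefore introduce the larger cutoff $\rho=e^{-3\delta\ell_k}$ and write
\[
A=A^\rho+(A-A^\rho).
\]
For an operator $G$ let $\mathcal N(G)=\sum_Me^{s\Phi'(M)}[G_M]$, evaluated on the \emph{smaller} cube $\Omega_{k+1}$. Equations \eqref{tail}, \eqref{gain} and \eqref{hyp} give $\mathcal N(A^\rho)\le\varepsilon_k$.

Now bound each matrix element of $A_{I,M}^{\gamma_k(a)}-A_{I,M}^\rho$ by its norm on $\Omega_k$. These bounds do not depend on which subcube is $\Omega_{k+1}$. By the same three equations, the weighted sum of their $s$th powers is at most
\begin{equation}\label{crude}
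2L^{-s}e^{4sC_1\ell_k}\varepsilon_k=2L^{-s}e^{\delta\ell_k/12}\varepsilon_k .
\end{equation}

A given matrix element involves at most four phases $\Theta$. It vanishes on $\Omega_{k+1}$, together with its derivatives, unless one of them has $|1-e^{-i\Theta}|\le\rho$ somewhere on that cube. By \eqref{transv}, a phase varies by at most $C\ell_kh_{k+1}\le\rho$ on $\Omega_{k+1}$. The element can thus be nonzero only if $|1-e^{-i\Theta}|\le2\rho$ at the actual $\xi$. By \eqref{prob}, the probability of this, given $\Omega_k$, is at most
\[
C\rho/h_k\le Ce^{-\delta\ell_k/3}.
\]
Multiplying by \eqref{crude}, we find that the conditional expectation of $\mathcal N(A-A^\rho)$ is at most $CL^{-s}e^{-\delta\ell_k/4}\varepsilon_k$. By Markov's inequality,
\begin{equation}\label{Abound}
\mathcal N(A)\le2\varepsilon_k,
\end{equation}
except with conditional probability $CL^{-s}e^{-\delta\ell_k/4}$.

When \eqref{Abound} holds, the induction closes. The new $W$ consists of the old terms with $|I|\ge\ell_{k+1}$ and of the commutators in \eqref{trans}. For the former, $\Phi_{k+1}(I,\ell_{k+1})=\Phi'(I)$. By \eqref{gain} they contribute at most $L^{-s}\varepsilon_k\le\varepsilon_k/4$ to the new first sum in \eqref{hyp}. By \eqref{sub} the commutators contribute at most $\varepsilon_k\sum_{p\ge1}(4\varepsilon_k)^p\le\varepsilon_k/4$. The total is at most $\varepsilon_{k+1}$.

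\subsection{The cutoffs are inactive}

It remains to check the full denominators at the actual $\xi$. For a transition on $I$, let $M$ be $I$ enlarged by $\lceil\ell_k\rceil$ sites on each side, within the chain. Let $\Theta_M$ be the phase computed from $D_0$ and the terms of $F$ inside $M$.

Every omitted term that meets $I$ contains at least $\ell_k$ sites not smaller than $a'=\max(L,a-\ell_k)$. Hence \eqref{hyp} gives, for all configurations of the distant spins,
\[
|\Theta-\Theta_M|\le3\ell_k(a')^{-b\ell_k}\le\gamma_k(a).
\]
The last inequality uses $a\le a'\ell_k$ and large $L$. It is therefore enough that $|1-e^{-i\Theta_M}|>2\gamma_k(a)$.

For each $a$ there are at most $\ell_{k+1}n^{5\ell_k+2}$ phases $\Theta_M$, and $h_k\ge e^{-\ell_k}$. By \eqref{prob}, the conditional probability that some cutoff of step $k$ is active is at most
\[
C\sum_{a\ge L}\ell_kn^{5\ell_k}e^{\ell_k}\gamma_k(a)\le CL^{-1}e^{-\ell_k}.
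\]
We now sum the probabilities of a first failure over all steps, including those of Appendix~\ref{a:prep}. All steps succeed, and all are true changes of basis, except with probability
\begin{equation}\label{total}
C\big(L^{1-\theta}+L^{-s}\big),
\end{equation}
uniformly in $N$. Here $\theta>1$ is the exponent of the finite-order stage.

\section{Dressed spins and the thermodynamic limit}\label{a:lim}

Suppose that all steps succeed. By \eqref{Abound} the generators $A^{(k)}$ of Appendix~\ref{a:kam} obey
\begin{equation}\label{Asum}
\sum_k\sum_M\Pi_M^b\sup_t\|A^{(k)}_M(t)\|\le2\sum_k\varepsilon_k=\tfrac18 .
\end{equation}
The product of all changes of basis therefore converges uniformly to a $T_S$-periodic unitary $Q(t)$. Meanwhile $W$ tends to zero and $F$ converges in $\|\cdot\|_{(0)}$. The propagator in the rotating frame is thus $\tilde U(t)=Q(t)U_{\rm d}(t)Q(0)^\dagger$, with $U_{\rm d}$ diagonal. The operators $\tau_j(t)=Q(t)Z_jQ(t)^\dagger$ satisfy
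\begin{equation}\label{tau}
\tilde U(t)\tau_j(0)\tilde U(t)^\dagger=\tau_j(t).
\end{equation}

All terms of $\tau_j-Z_j$ are on intervals that contain $j$. To bound them, note that $\sum_M\Pi_M^b\|G_M\|$ is submultiplicative and that $\|[A_M,Z_j]\|\le2\|A_M\|$. By \eqref{Asum}, the transformations of Appendix~\ref{a:kam} change $Z_j$ by terms of norm at most $\Pi_I^{-b}$. For each of the finitely many generators of Appendix~\ref{a:prep}, we apply Lemma~\ref{l:lie} at fixed $t$ and $\xi$ to these terms and to $[A,Z_j]$. For large $L$, the terms of $\tau_j(t)-Z_j$ are then bounded by $\Pi_I^{-b/4}$.

The laboratory propagator over one period is $U=\cX\tilde U(T)$, and $U^p=\cX^p\tilde U(pT)$. By \eqref{tau}, $U^p\tau_j(0)U^{-p}=\cX^p\tau_j(pT)\cX^{-p}$. This has period $n$ in $p$, and it differs from $\zeta^{-p}Z_j$ by terms with the same bounds. Hence
\begin{equation}
\cZ_j=\frac1n\sum_{p=0}^{n-1}\zeta^p\,U^p\tau_j(0)U^{-p}
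\end{equation}
obeys $U^\dagger\cZ_jU=\zeta\cZ_j$ and \eqref{dressed}. We take $\eta<\min(b/4,\theta-1,s)$, so that \eqref{total} is at most $L^{-\eta}$ for large $L$.

Finally we let $N\to\infty$. The terms of $H_0$ commute. In the interaction picture with respect to $H_0$, the perturbation therefore keeps its norm, and its range grows by at most two sites. For bounded time-dependent interactions of finite range, the Lieb--Robinson bound \cite{LR,NSY} has the following consequence. If the interaction is truncated at distance $d$ from the interval $I$ supporting an observable $O$, then for $|t|\le T$ the evolved observable changes by at most
\begin{equation}\label{LR}
C|I|\,\|O\|\,e^{-cd\ln d}.
\end{equation}
The finite-volume evolutions thus converge in norm on quasilocal observables, independently of the boundary condition.

For each $N$, convolve $\tilde V$ in time with a smooth kernel so narrow that the total change in $\|\cdot\|_{(0)}$ is at most $1/N$. This gives $\|\tilde V_j\|_{(m)}\le C$. It preserves the relation $\tilde V(t+T)=\cX^\dagger\tilde V(t)\cX$, and with it the period $T$ in the laboratory frame. It does not alter the limiting dynamics.

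For each $N$ the construction succeeds with probability at least $1-L^{-\eta}$. With at least the same probability it succeeds for infinitely many $N$. For such a $\xi$, pass to a subsequence along which every $z_{j,I}$ converges. The uniform bounds \eqref{dressed} make each $\cZ_j$ converge in norm, and the relation $\cZ_j(T)=\zeta\cZ_j$ passes to the limit. This proves Theorem~\ref{t:main}.

\end{document}
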